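\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rf}{\mathcal{R}_f}
\newcommand{\Rtie}{\mathcal{R}^{\mathrm{tie}}_f}
\newcommand{\bin}{\operatorname{bin}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\val}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{\bf Weighted Fair Division with Matroid-Rank Valuations:\\ Strong Group-Strategyproofness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the allocation of indivisible goods to agents with arbitrary entitlements and matroid-rank valuations.
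Weighted additive welfarist rules with concave functions are known to be resource-, population-, and weight-monotone, and to resist coalitions in which every member gains.
No deterministic Pareto-optimal rule also resists coalitions in which some members merely break even.
We show that changing a welfarist rule with an arbitrarily small probability yields this strong form of group-strategyproofness in expectation.
Given a finite pool of potential agents (and, for functions whose increments do not vanish, a bound on the number of goods), every realization of our rule retains Pareto-optimality and all of the known monotonicity and incentive guarantees.
These restrictions can be removed if Pareto-optimality may fail with an arbitrarily small probability, and we prove that one of the two concessions is unavoidable.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When courses are assigned to students or public housing is divided among groups, a rule should use the resources efficiently, respect the participants' entitlements, and give them no reason to misreport.
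These goals conflict for general additive valuations.
They are far more compatible for \emph{matroid-rank} (or \emph{binary submodular}) valuations, which model both applications \citep{BenabbouChIg21,BabaioffEzFe21,BarmanVe22}.

For agents with matroid-rank valuations and arbitrary weights, \citet{SuksompongTe23} studied the rule $\Rtie$, which maximizes the weighted sum of an increasing function $f$ of the agents' utilities and breaks ties lexicographically.
This class includes \emph{maximum weighted Nash welfare (MWNW)} and \emph{maximum weighted harmonic welfare (MWHW)} \citep{MontanariScSu22}.
They proved that for every concave $f$, the rule is resource-, population-, and weight-monotone, group-strategyproof, and computable in polynomial time.

Their notion of group-strategyproofness excludes a manipulation only if \emph{every} member of the coalition gains.
This leaves room for simple collusion.
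Suppose that agent~$1$ is served first and wants one of two goods $a$ and $b$, while agent~$2$ wants $a$ and agent~$3$ wants $b$.
By reporting only one of the goods, agent~$1$ decides which of the other agents is left out, and she loses nothing by doing so.
\emph{Strong} group-strategyproofness forbids such favors: no coalition can help one of its members without hurting another.
As \citet{SuksompongTe23} noted, $\Rtie$ fails this property.
In fact, so does every deterministic Pareto-optimal rule on this domain \citep{BogomolnaiaMo04,BabaioffEzFe21,BarmanVe22}.

This raises two questions.
Can a randomized rule be Pareto-optimal and strongly group-strategyproof under matroid-rank valuations?
If so, how much of $\Rtie$ and its guarantees can be kept?

\subsection{Our Contributions}

We answer the first question affirmatively, and show that the change to $\Rtie$ can be made arbitrarily small.
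Say that a randomized rule \emph{$\varepsilon$-agrees} with $\Rtie$ if it returns an $\Rtie$ allocation with probability at least $1-\varepsilon$ in every instance, and that it has a property \emph{universally} if the property holds for every outcome of its random choices.
Let $f$ be concave and $\varepsilon>0$.
\begin{itemize}
\item First, we construct a rule that is strongly group-strategyproof in expectation, $\varepsilon$-agrees with $\Rtie$, and is universally Pareto-optimal, group-strategyproof, and resource-, population-, and weight-monotone (Theorem~\ref{thm:main}).
It runs in expected polynomial time.
The rule is given a finite pool of potential agents together with their weights.
If the increments of $f$ do not tend to zero, it is also given a bound on the number of goods; no such bound is needed for MWNW or MWHW.
\item Second, we show that neither the pool nor the bound is needed if Pareto-optimality may fail with probability $\varepsilon$ (Theorem~\ref{thm:unrestricted}).
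\item Third, we show that these results cannot be merged.
For $\varepsilon<1/2$, no rule on all instances is Pareto-optimal, strongly group-strategyproof, population-monotone, and in $\varepsilon$-agreement with $\Rtie$ (Theorem~\ref{thm:impossible}), although any three of these four properties are compatible.
Moreover, $\varepsilon=0$ is unattainable under any randomized tie-breaking, and the concavity of $f$ is necessary (Propositions~\ref{prop:exact} and~\ref{prop:concave}).
\end{itemize}

The main difficulty lies in the first result.
A Pareto-optimal rule cannot punish a liar by discarding goods.
Whatever the liar loses goes to another agent, who may be in the coalition and may compensate her.
Our rule lets a random set of turns jump the queue of a picking order, with probabilities on widely separated scales.
We show that whenever a manipulation affects the coalition at all, there is a member for whom the most likely change is a loss.

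\subsection{Further Related Work}

With equal weights, \citet{BabaioffEzFe21} gave a fair, efficient, and strategyproof rule for matroid-rank valuations, and \citet{BarmanVe22} proved it group-strategyproof.
\citet{HalpernPrPs20} and \citet{SuksompongTe22} obtained group-strategyproofness for binary additive valuations with equal and arbitrary weights, respectively, and \citet{BrandlSuTe26} recently characterized maximum Nash welfare on the unweighted binary domain.
These group-strategyproofness results concern deterministic rules and the weak notion.
The greedy description of $\Rtie$ that we use is an instance of the framework of \citet{ViswanathanZi23}.

Randomization is known to help on smaller domains.
\citet{BogomolnaiaMo04} showed that the egalitarian lottery is strongly group-strategyproof for unit-demand agents with dichotomous preferences.
Related guarantees were obtained by \citet{KurokawaPrSh18} and \citet{Ortega20}, and \citet{HalpernPrPs20} implemented the egalitarian rule for binary additive valuations as a lottery over maximum Nash welfare allocations.
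Proposition~\ref{prop:exact} shows that no such lottery is strongly group-strategyproof under matroid-rank valuations.
For strict preferences, \citet{Bade16} showed that randomizing over serial dictatorships can destroy group-strategyproofness.

The idea of creating incentives through a low-probability perturbation comes from virtual implementation \citep{AbreuMa92}; see also \citet{NissimSmTe12}.
Theorem~\ref{thm:unrestricted} follows this template.
The separated scales behind Theorem~\ref{thm:main} are in the spirit of lexicographic probabilities \citep{BlumeBrDe91}.

\section{Preliminaries}
\label{sec:prelim}

Write $[k]=\{1,\dots,k\}$.
Agents are named by positive integers and keep their names when other agents come or go.
An \emph{instance} consists of a set $N$ of $n$ agents, a set $G$ of $m$ goods, and, for each $i\in N$, a weight $w_i>0$ and a valuation $v_i$ that is the rank function of a matroid on $G$.
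An \emph{allocation} $\mathcal{A}=(A_i)_{i\in N}$ is a list of disjoint bundles, which need not cover $G$.
It is \emph{non-redundant} if $v_i(A_i)=|A_i|$ for all $i$, and \emph{Pareto-optimal} if no allocation gives every agent at least the same utility and some agent more.

Let $f:\mathbb{Z}_{\ge0}\to[-\infty,\infty)$ be strictly increasing, and let $\Delta(k)=f(k)-f(k-1)\in(0,\infty]$ for $k\ge1$.
The function $f$ is \emph{concave} if $\Delta$ is non-increasing.

\begin{definition}[\citealp{SuksompongTe23}]
An \emph{$\Rf$ allocation} maximizes $\sum_{i\in N}w_if(v_i(A_i))$.
If this maximum is $-\infty$, it instead maximizes the number of agents with positive utility, favoring lower indices lexicographically, and then maximizes the sum over those agents.
An \emph{$\Rtie$ allocation} is a non-redundant $\Rf$ allocation whose utility vector is lexicographically largest among all $\Rf$ allocations.
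\end{definition}

A rule is \emph{resource-monotone} if adding a good never lowers an agent's utility, \emph{population-monotone} if adding an agent never raises an existing agent's utility, and \emph{weight-monotone} if raising an agent's weight never lowers her utility.

\begin{definition}
A \emph{manipulation} consists of a true profile $\mathbf{v}$, a nonempty set $S\subseteq N$ of \emph{members}, and a reported matroid-rank profile $\mathbf{v}'$ with $v'_i=v_i$ for every \emph{outsider} $i\notin S$.
The \emph{gain} of an agent is her true utility when $\mathbf{v}'$ is reported minus her true utility when $\mathbf{v}$ is reported.
A rule is \emph{group-strategyproof} if no manipulation gives every member a positive gain.
It is \emph{strongly group-strategyproof} if no manipulation gives every member a nonnegative gain and some member a positive gain.
\end{definition}

For a randomized rule, monotonicity and strategyproofness refer to expected utilities, and Pareto-optimality means that every allocation it can return is Pareto-optimal.
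The rules that we construct draw a \emph{seed} independently of the instance and then run a deterministic rule.
Such a rule has a property \emph{universally} if the deterministic rule has it for every seed.
For running times, we assume that a value query and a comparison between two numbers of the form $w_i\Delta(k)$ each take constant time.

\subsection{Turns and Schedules}
\label{sec:schedules}

Fix a \emph{pool} of potential agents that contains $N$, and give the zero valuation to every agent in the pool who is absent.
For a finite set $T$ of agents, let $\rho(T)$ be the largest total utility that its agents can obtain.
The matroid union theorem \citep[Ch.~42]{Schrijver03} states that
\begin{equation}
\label{eq:union}
\rho(T)=\min_{C\subseteq G}\Big(|C|+\sum_{i\in T}v_i(G\setminus C)\Big).
\end{equation}
The \emph{turns} of agent $i$ are the pairs $(i,1),(i,2),\dots$.
Call a finite set of turns \emph{independent} if some non-redundant allocation gives each agent as many goods as she has turns in the set.
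It is standard that this defines a matroid $M$.\footnote{Applying \eqref{eq:union} to the valuations $\min\{v_i,x_i\}$ shows that bundle sizes $(x_i)$ are attainable if and only if $\sum_{i\in T}x_i\le\rho(T)$ for all $T$. The expression minimized in \eqref{eq:union} is submodular in the pair $(T,C)$, so $\rho$ is submodular. It is also monotone, and such a function induces a matroid through these inequalities \citep{Edmonds70}.}
Permuting the turns of a single agent leaves $M$ unchanged; we refer to this fact as \emph{symmetry}.

A \emph{schedule} $\pi$ is a sequence that lists every turn once, and a \emph{prefix} is the set of turns in a finite initial segment.
A turn is \emph{rejected} if it is spanned in $M$ by the turns preceding it, and \emph{accepted} otherwise.
Thus, the accepted turns form the greedy basis of $M$.
Let $x_i(\pi)$ be the number of accepted turns of agent~$i$.

The choice of bundles matters for our analysis, because a liar may receive goods that she does not value.
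Give the agent--good pairs distinct numbers $\kappa(i,g)\in[nm]$, independently of the reports and the schedule, and let $\omega(\mathcal{A})=\sum_i\sum_{g\in A_i}2^{\kappa(i,g)}$.
The rule $\mathcal{F}_\pi$ returns the allocation $\mathcal{A}(\pi)$ that maximizes $\omega$ among the non-redundant allocations with $|A_i|=x_i(\pi)$ for all $i$.
This allocation is unique since $\omega$ is injective.

For a finite set $P$ of turns, let $K(P)$ be the set of agents who have a turn in a circuit of $M$ contained in $P$.
Note that $K(P)\subseteq K(Q)$ whenever $P\subseteq Q$.

\begin{lemma}
\label{lem:basic}
Let $P$ be a prefix of a schedule $\pi$, and let $K=K(P)$.
\begin{enumerate}[label=(\alph*)]
\item If $i\notin K$, then all turns of $i$ in $P$ are accepted.
If $i\in K$, then all turns of $i$ after $P$ are rejected, and so is the last turn of $P$ if it belongs to $i$.
\item $\sum_{i\in K}x_i(\pi)=\rho(K)$.
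\item If $\pi^*$ is obtained from $\pi$ by reordering $P$, then $A_i(\pi^*)=A_i(\pi)$ for every $i\notin K$.
\item Moving a rejected turn to a later position does not change $\mathcal{A}(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A turn that lies in no circuit within $P$ belongs to every basis of $P$.
If $i\in K$, some turn $e\in P$ of $i$ is spanned by $P\setminus\{e\}$.
By symmetry, this holds for each of her turns $e\in P$, and $P\setminus\{e\}$ also spans her turns outside $P$.

(b) Let $P_K$ consist of the turns in $P$ of the agents in $K$.
Every circuit within $P$ lies in $P_K$, so the accepted turns in $P_K$ form a basis of $P_K$.
As in (a), $P_K$ spans all turns of the agents in $K$.
Hence its rank is $\rho(K)$, and these agents have no further accepted turns.

(c) Let $\mathcal{A}=\mathcal{A}(\pi)$ and $\mathcal{B}=\mathcal{A}(\pi^*)$.
Each turn after $P$ has the same predecessors in both schedules, so (a) gives $|A_i|=|B_i|$ for $i\notin K$.
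Let $C$ attain the minimum in \eqref{eq:union} for $T=K$.
By (b),
\[
|C|+\sum_{i\in K}v_i(G\setminus C)=\sum_{i\in K}|A_i\cap C|+\sum_{i\in K}|A_i\setminus C|.
\]
Therefore $\mathcal{A}$ gives all of $C$ to $K$, and for each $i\in K$ the set $A_i\setminus C$ is a basis of $G\setminus C$ in the matroid of $i$.
The same holds for $\mathcal{B}$.
Define allocations $\mathcal{X}$ and $\mathcal{Y}$ by
\[
X_i=(A_i\cap C)\cup(B_i\setminus C),\qquad Y_i=(B_i\cap C)\cup(A_i\setminus C).
\]
For $i\in K$, replacing one basis of $G\setminus C$ by another changes neither the size nor the value of a bundle.
For $i\notin K$, we have $X_i=B_i$ and $Y_i=A_i$.
Thus $\mathcal{X}$ and $\mathcal{Y}$ are non-redundant and have the same bundle sizes as $\mathcal{A}$ and $\mathcal{B}$, respectively.
It follows that $\omega(\mathcal{X})\le\omega(\mathcal{A})$ and $\omega(\mathcal{Y})\le\omega(\mathcal{B})$.
Since $\omega(\mathcal{X})+\omega(\mathcal{Y})=\omega(\mathcal{A})+\omega(\mathcal{B})$, we get $\mathcal{X}=\mathcal{A}$, so $B_i=A_i$ for $i\notin K$.

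(d) The turn is still rejected, and the set of accepted turns is unchanged.
\end{proof}

The next lemma extends the monotonicity results of \citet{SuksompongTe23} to arbitrary schedules.
The dummy agent in its proof is their device.

\begin{lemma}
\label{lem:monotone}
For every schedule $\pi$, the rule $\mathcal{F}_\pi$ is Pareto-optimal, resource-monotone, and population-monotone.
Moreover, suppose that whenever a turn of agent $i$ precedes a turn of another agent in $\pi$, it also does so in $\pi'$.
Then $x_i(\pi')\ge x_i(\pi)$.
\end{lemma}

\begin{proof}
The accepted turns form a basis, so $\mathcal{F}_\pi$ maximizes total utility.\footnote{Conversely, since every maximal independent set is a basis, every Pareto-optimal allocation maximizes total utility. We use this in Section~\ref{sec:impossible}.}

Suppose a good $g$ is added, and introduce a dummy agent who values only $g$.
In the resulting matroid, deleting the dummy's turns gives the matroid with $g$, whereas contracting them gives the matroid without $g$.
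Hence a turn that is rejected with $g$ is also rejected without $g$.

The turns of an absent agent are loops, and her arrival does not alter the matroid on the other turns.
Hence every rejected turn of another agent remains rejected when she arrives.

For the last claim, let $e$ and $e'$ be the $k$th turns of $i$ to appear in $\pi$ and $\pi'$, respectively.
If a turn of another agent precedes $e'$ in $\pi'$, then it comes after fewer than $k$ turns of $i$ in $\pi'$, and so also in $\pi$.
It therefore precedes $e$ in $\pi$.
By symmetry, $e'$ is accepted in $\pi'$ if $e$ is accepted in $\pi$.
\end{proof}

Now let $f$ be concave, let the pool be finite with given weights, and let $\overline{m}$ be a bound on the number of goods.
The \emph{welfarist schedule} first lists the turns $(i,k)$ with $k\le\overline{m}$ in non-increasing order of $w_i\Delta(k)$, breaking ties by smaller $i$ and then smaller $k$.
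It then lists the remaining turns by $k$ and then by $i$.
If $\Delta(k)\to0$, we allow $\overline{m}=\infty$, since each turn then has finitely many predecessors.

\begin{lemma}
\label{lem:welfarist}
If $\pi$ is the welfarist schedule and $m\le\overline{m}$, then $\mathcal{A}(\pi)$ is an $\Rtie$ allocation.
\end{lemma}

\begin{proof}
The turns of each agent appear in order of $k$, and the accepted ones form an initial segment.
We may therefore ignore turns with $k>m$, as well as absent agents.
Give $(i,k)$ the score $w_i\Delta(k)+\delta(m+1)^{-i}$ if $\Delta(k)<\infty$, and the score $\Lambda(1+2^{-i})$ otherwise, where $\delta>0$ is sufficiently small and $\Lambda$ is sufficiently large.
The scores are positive and non-increasing along $\pi$, so the greedy basis has maximum score.
Hence $(x_i(\pi))$ maximizes the score of $\{(i,k):k\le x_i\}$ over all attainable utility vectors $(x_i)$.
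This objective first maximizes the number of agents with positive utility and favors lower indices (if $f(0)=-\infty$), then maximizes the weighted welfare, and finally maximizes the utility vector lexicographically.
\end{proof}

\section{Strong Group-Strategyproofness}
\label{sec:sgsp}

In this section, we give a condition on a lottery over schedules that guarantees strong group-strategyproofness.
Fix a manipulation $(\mathbf{v},S,\mathbf{v}')$.
We write $M$, $K$, $x_i$ for the objects defined by $\mathbf{v}$, and $M'$, $K'$, $\mathcal{A}'$ for those defined by $\mathbf{v}'$.
The matroids $M$ and $M'$ coincide on the turns of outsiders.
The gain of agent $i$ under $\mathcal{F}_\pi$ is the integer
\[
\gamma_i(\pi)=v_i(A'_i(\pi))-x_i(\pi).
\]

\begin{lemma}
\label{lem:outsiders}
Let $P$ be a prefix of a schedule $\pi$.
\begin{enumerate}[label=(\alph*)]
\item If an outsider in $K(P)$ has a negative gain, then she has a turn in $P$, other than the last turn of $P$, that is accepted under $\mathbf{v}$ and rejected under $\mathbf{v}'$.
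\item If no outsider in $K(P)$ has a negative gain, then $\sum_{i\in S\cap K(P)}\gamma_i(\pi)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under either profile, an outsider's utility is her number of accepted turns, so (a) follows from Lemma~\ref{lem:basic}(a).
By Lemma~\ref{lem:basic}(b), the agents in $K(P)$ receive their largest possible total utility under $\mathbf{v}$.
Their gains therefore sum to at most $0$, which gives (b).
\end{proof}

We first observe that each individual schedule retains the weak guarantee.

\begin{lemma}
\label{lem:weak}
For every schedule $\pi$, the rule $\mathcal{F}_\pi$ is group-strategyproof.
\end{lemma}

\begin{proof}
Suppose every member has a positive gain.
Let $P$ be the shortest prefix such that $K(P)\cup K'(P)$ contains a member, and let $e$ be its last turn.
By Lemma~\ref{lem:basic}(a), a member in $K'(P)\setminus K(P)$ cannot gain, so $K(P)$ contains a member.
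All circuits of $M$ or $M'$ within $P\setminus\{e\}$ consist of outsiders' turns.
Hence the same turns of $P\setminus\{e\}$ are accepted under both profiles.
Lemma~\ref{lem:outsiders} now yields $\sum_{i\in S\cap K(P)}\gamma_i(\pi)\le0$, a contradiction.
\end{proof}

Fix an arbitrary \emph{base schedule} $\pi_0$, and identify each turn with its position in $\pi_0$.
For a finite set $P$ of turns, let $\bin(P)=\sum_{e\in P}2^{e-1}$.
We write $P<Q$ if $\bin(P)<\bin(Q)$, that is, if the largest turn in which the two sets differ belongs to $Q$.
In particular, $P\subsetneq Q$ implies $P<Q$.

A \emph{$P$-schedule} lists $P$ in some order, followed by all other turns in increasing order.
A \emph{perturbation} is a schedule $\pi$ that is a $P$-schedule for some finite $P$.
The smallest such $P$ is the \emph{head} of $\pi$, and $\pi$ is a $P$-schedule exactly for those prefixes $P$ that contain the head.
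The \emph{depth} $\dep(\pi)$ is the largest turn in the head, with $\dep(\pi_0)=0$.

\begin{definition}
\label{def:steep}
A lottery over perturbations is \emph{steep} if the set of all perturbations can be enumerated as $\pi_0,\pi_1,\pi_2,\dots$ so that their heads are non-decreasing and, for every $s\ge0$,
\[
\Pr[\pi_s]>\sum_{s'>s}2\dep(\pi_{s'})\Pr[\pi_{s'}].
\]
\end{definition}

Under a steep lottery, a loss cannot be made up for by schedules that come later in the enumeration, regardless of the number of goods.

\begin{lemma}
\label{lem:first}
Suppose that agent $i$ has a nonnegative expected gain under a steep lottery.
If $\gamma_i(\pi_{s'})\le0$ for all $s'<s$, then $\gamma_i(\pi_s)\ge0$.
\end{lemma}

\begin{proof}
A perturbation $\pi$ of depth $L$ is obtained from $\pi_0$ by reordering the prefix $[L]$.
If $i\notin K([L])$, then $x_i(\pi)=x_i(\pi_0)$ by Lemma~\ref{lem:basic}(c).
Otherwise, both numbers lie between $0$ and $L$ by Lemma~\ref{lem:basic}(a).
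Hence
\begin{equation}
\label{eq:close}
|x_i(\pi)-x_i(\pi_0)|\le\dep(\pi).
\end{equation}
Likewise, the bundles $A'_i(\pi)$ and $A'_i(\pi_0)$ are either equal or both of size at most $L$, so their true values differ by at most $L$.
Thus $\gamma_i(\pi)\le\gamma_i(\pi_0)+2\dep(\pi)$.

If $\gamma_i(\pi_s)\le-1$, then $\gamma_i(\pi_0)\le0$, and the expected gain of $i$ is at most
\[
-\Pr[\pi_s]+\sum_{s'>s}2\dep(\pi_{s'})\Pr[\pi_{s'}]<0,
\]
a contradiction.
\end{proof}

We are now ready to prove the central result of this paper.

\begin{theorem}
\label{thm:steep}
Under matroid-rank valuations, the rule that draws $\pi$ from a steep lottery and applies $\mathcal{F}_\pi$ is strongly group-strategyproof.
In fact, if every member of a coalition has a nonnegative expected gain, then every member has gain $0$ under every perturbation.
\end{theorem}

\begin{proof}
Assume that every member has a nonnegative expected gain.
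Call a finite set $P$ of turns \emph{settled} if
\begin{enumerate}[label=(\roman*)]
\item every member in $K'(P)$ belongs to $K(P)$, and
\item $\gamma_i(\pi)=0$ for every member $i\in K(P)$ and every $P$-schedule $\pi$.
\end{enumerate}
We show that every finite set is settled.
This suffices: a long enough prefix $P$ of a perturbation contains its head and at least $m+1$ turns of each member, so that $S\subseteq K(P)$ and (ii) applies.

The empty set is settled.
Fix $Q\neq\emptyset$, and assume inductively that every $P<Q$ is settled.
For $J\le Q$, define
\[
Q_J=\begin{cases}Q&\text{if }J=Q;\\ Q\cup[k]&\text{if }J<Q,\text{ where }k=\max(Q\setminus J).\end{cases}
\]
In the second case, $J$ and $Q$ agree on all turns larger than $k$, so $Q_J=J\cup[k]$.
Hence $Q_J$ is a prefix of every $J$-schedule.
Moreover, $k$ can only grow as $J$ decreases, so
\begin{equation}
\label{eq:nested}
Q\subseteq Q_J\subseteq Q_{J'}\qquad\text{whenever }J'\le J\le Q.
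\end{equation}

\medskip\noindent
\textbf{Claim 1: If $\pi$ has head $J\le Q$, then $\gamma_i(\pi)=0$ for every member $i\in K(Q_J)$.}

We use a second induction, along the enumeration in Definition~\ref{def:steep}.
Let $i\in S\cap K(Q_J)$.
Every earlier perturbation has a head $J'\le J$, and $i\in K(Q_{J'})$ by \eqref{eq:nested}.
Thus $i$ has gain $0$ under all earlier perturbations, and Lemma~\ref{lem:first} gives $\gamma_i(\pi)\ge0$.
It therefore remains to prove that
\begin{equation}
\label{eq:sum}
\sum_{i\in S\cap K(Q_J)}\gamma_i(\pi)\le0.
\end{equation}
We consider two cases.

\medskip\noindent
\textbf{Case 1: $J<Q$.}
Let $k=\max(Q\setminus J)$ and $P=Q_J\setminus\{k\}$.
Then $P<Q$, so $P$ is settled.
Also, $\pi$ is a $P$-schedule in which $k$ comes immediately after $P$.
Obtain $\pi^*$ from $\pi$ by reordering $P$ so that the turns of outsiders come before those of members.

Every member $i$ satisfies $\gamma_i(\pi)=\gamma_i(\pi^*)$.
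Indeed, if $i\in K(P)$, both gains are $0$ by (ii).
If $i\notin K(P)$, then $i\notin K'(P)$ by (i), and Lemma~\ref{lem:basic}(c) shows that her bundle is unchanged under each of the two profiles.

In $\pi^*$, an outsider's turn in $P$ is preceded only by outsiders' turns, so it is accepted under $\mathbf{v}$ if and only if it is accepted under $\mathbf{v}'$.
Applying Lemma~\ref{lem:outsiders} to the prefix $Q_J=P\cup\{k\}$ of $\pi^*$, we obtain \eqref{eq:sum} for $\pi^*$, and hence for $\pi$.

\medskip\noindent
\textbf{Case 2: $J=Q$.}
If no outsider in $K(Q)$ has a negative gain, then \eqref{eq:sum} follows from Lemma~\ref{lem:outsiders}(b).
Otherwise, let $P$ be the shortest prefix of $\pi$ whose last turn $e$ belongs to an outsider, is accepted under $\mathbf{v}$, and is rejected under $\mathbf{v}'$.
By Lemma~\ref{lem:outsiders}(a), such a prefix exists and $P\subsetneq Q$, so $P$ is settled.
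The minimality of $P$ and Lemma~\ref{lem:outsiders} give
\begin{equation}
\label{eq:inner}
\sum_{i\in S\cap K(P)}\gamma_i(\pi)\le0.
\end{equation}

The turn $e$ lies in a circuit of $M'$ within $P$.
This is not a circuit of $M$, because $e$ is accepted under $\mathbf{v}$.
It therefore contains a turn $d$ of some member.
That member belongs to $K'(P)$, and by (i) also to $K(P)$.
Obtain $\pi^*$ from $\pi$ by moving $d$ to the end of $P$.
By Lemma~\ref{lem:basic}(a), $d$ is rejected in $\pi^*$ under \emph{both} profiles.

Now move $d$ further back, to its place among the increasingly ordered turns that follow $Q$.
The result $\pi^{**}$ is a $(Q\setminus\{d\})$-schedule, so it comes before $\pi$ in the enumeration.
By Lemma~\ref{lem:basic}(d), it yields the same allocations as $\pi^*$ under both profiles.
The second induction hypothesis and \eqref{eq:nested} therefore show that $\gamma_i(\pi^*)=\gamma_i(\pi^{**})=0$ for all members $i\in K(Q)$.

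Finally, a member $i\in K(Q)\setminus K(P)$ is not in $K'(P)$ by (i).
Hence $\gamma_i(\pi)=\gamma_i(\pi^*)=0$ by Lemma~\ref{lem:basic}(c).
Together with \eqref{eq:inner}, this proves \eqref{eq:sum} and completes the proof of Claim~1.

\medskip
Every $Q$-schedule has a head $J\subseteq Q$, so Claim~1 and \eqref{eq:nested} imply (ii) for $Q$.
It remains to establish (i).

\medskip\noindent
\textbf{Claim 2: Every member $i\in K'(Q)$ belongs to $K(Q)$.}

Let $\pi$ be any perturbation with head $J\le Q$.
If $i\in K(Q_J)$, then $\gamma_i(\pi)=0$ by Claim~1.
Otherwise, all turns of $i$ in $Q_J$ are accepted under $\mathbf{v}$.
Since $i\in K'(Q)\subseteq K'(Q_J)$, none of her turns after $Q_J$ is accepted under $\mathbf{v}'$.
So $\gamma_i(\pi)\le0$ in either case.
These perturbations form an initial segment of the enumeration, and Lemma~\ref{lem:first} implies that $\gamma_i(\pi)=0$ for all of them.

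Suppose that $i\notin K(Q)$, and take a $Q$-schedule $\pi$ in which the last turn of $Q$ belongs to $i$.
Under $\mathbf{v}$, all of her turns in $Q$ are accepted.
Under $\mathbf{v}'$, the last of these turns is rejected, as are all of her later turns.
Thus $\gamma_i(\pi)\le-1$, a contradiction.

\medskip
Hence $Q$ is settled, and the proof is complete.
\end{proof}

\section{Monotonicity and Algorithm}
\label{sec:rule}

We now construct a steep lottery that is easy to sample and that responds monotonically to changes in the weights.
Let $\eta$ be the largest power of $1/2$ with $\eta\le\min\{1/32,\varepsilon/2\}$.
For $L\ge1$ and $e,h\in[L]$, define
\[
t_L=\eta^L,\qquad a_1=\eta,\qquad a_{L+1}=a_L\,t_L^{(2L+2)^L},\qquad c_L(e,h)=2^{e-1}(L+1)^L+h(L+1)^{e-1}.
\]
The \emph{tier lottery} draws a schedule in three steps.
\begin{enumerate}
\item Draw a number $D$, which equals $L\ge1$ with probability $a_L$ and equals $0$ with the remaining probability.
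\item If $D=L\ge1$, each turn $e\in[L]$ independently receives the \emph{tier} $h\in[L]$ with probability $t_L^{c_L(e,h)}$, and tier $0$ with the remaining probability.
Every turn $e>D$ has tier $0$.
\item List the turns in non-increasing order of tier, breaking ties according to the base schedule.
\end{enumerate}
For each $L$, the exponents $c_L(e,h)$ are distinct positive integers, so $\sum_{e,h}t_L^{c_L(e,h)}\le2t_L<1/2$.
Also, $a_{L+1}\le\eta^4a_L$, so
\begin{equation}
\label{eq:tail}
\sum_{L'>L}L'a_{L'}\le2(L+1)a_{L+1}\qquad\text{for all }L\ge0.
\end{equation}
In particular, the lottery is well-defined, and $\Pr[D\ge1]\le\mathbb{E}[D]\le2\eta\le\varepsilon$.

\begin{lemma}
\label{lem:tier}
The tier lottery is steep.
\end{lemma}

\begin{proof}
An \emph{outcome} consists of a value $L$ of $D$ and tiers $h_1,\dots,h_L$.
Its \emph{support} is $J=\{e:h_e\ge1\}$, and it produces a $J$-schedule of depth at most $L$.
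For $L\ge1$, let
\[
c=\sum_{e\in J}c_L(e,h_e)=(L+1)^L\bin(J)+\sum_{e\in[L]}h_e(L+1)^{e-1}.
\]
The last sum is less than $(L+1)^L$ and determines the tiers.
Hence outcomes with the same $L$ have distinct values of $c$, a smaller support gives a smaller $c$, and $c+1\le(2L+2)^L$.
The probability of the outcome lies between $\frac12a_Lt_L^c$ and $a_Lt_L^c$.

Order the outcomes by $L$ and then by $c$.
For a given outcome with $L\ge1$, sum the quantity $2D$ times the probability over all later outcomes.
By \eqref{eq:tail}, the result is at most
\[
4La_Lt_L^{c+1}+4(L+1)a_{L+1}\le12La_Lt_L^{c+1}\le12\eta\,a_Lt_L^c<\tfrac12a_Lt_L^c.
\]
For the outcome $D=0$, the corresponding sum is at most $4\eta<1-2\eta$.
In both cases, the sum is less than the probability of the given outcome.

Enumerate the perturbations in the order in which they are first produced.
All outcomes that produce a later perturbation come after the first outcome that produces $\pi_s$, so the inequality in Definition~\ref{def:steep} holds.
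Finally, consider a perturbation with head $H\ne\emptyset$.
Every outcome that produces it has a support containing $H$.
Some outcome with $L=\max H$ and support $H$ produces it, since the turns of $H$ can be given distinct tiers in any order.
Its first outcome therefore has $L=\max H$ and support $H$.
It follows that every perturbation is enumerated and that the heads are non-decreasing.
\end{proof}

In the following theorem, the rule knows the weights of all agents in the pool.
Population-monotonicity refers to the arrival of an agent from the pool, and weight-monotonicity to an arbitrary increase in one of the weights.

\begin{theorem}
\label{thm:main}
Let $f$ be concave and $\varepsilon\in(0,1)$.
Fix a finite pool of agents and a bound $\overline{m}$ on the number of goods, where $\overline{m}=\infty$ is allowed if $\Delta(k)\to0$.
Under matroid-rank valuations, there is a randomized rule that
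\begin{enumerate}
\item is strongly group-strategyproof;
\item is universally non-redundant, Pareto-optimal, group-strategyproof, and resource-, population-, and weight-monotone;
\item $\varepsilon$-agrees with $\Rtie$, and gives each agent an expected utility within $\varepsilon$ of her utility under $\Rtie$;
\item runs in expected time polynomial in the size of the pool, $m$, and $\log(1/\varepsilon)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the welfarist schedule as the base schedule, draw $\pi$ from the tier lottery, and apply $\mathcal{F}_\pi$.
Part~1 follows from Theorem~\ref{thm:steep} and Lemma~\ref{lem:tier}.
Part~3 follows from Lemma~\ref{lem:welfarist}, inequality~\eqref{eq:close}, and $\Pr[D\ge1]\le\mathbb{E}[D]\le\varepsilon$.

For Part~2, let the seed consist of $D$ and an independent uniform number $U_{i,k}\in(0,1)$ for each turn $(i,k)$.
If this turn has position $e\le D$ in the base schedule, give it the largest tier $h\in[D]$ such that $U_{i,k}\le\sum_{h'=h}^Dt_D^{c_D(e,h')}$.
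Give it tier $0$ if there is no such $h$ or if $e>D$.
This realizes the tier lottery.
For a fixed seed, the schedule does not depend on the reports, the goods, or which agents are present.
Lemmas~\ref{lem:monotone} and~\ref{lem:weak} therefore give all the properties except weight-monotonicity.

Suppose that $w_i$ increases.
In the base schedule, turns of $i$ can only overtake turns of other agents, and no other pair of turns changes order.
Thus the positions of her turns weakly decrease, and the positions of all other turns weakly increase.
Since $c_D(e,h)$ is increasing in $e$, the tiers of her turns weakly increase and all other tiers weakly decrease.
A turn of $i$ that preceded another agent's turn in $\pi$ therefore still does so, and Lemma~\ref{lem:monotone} shows that her utility does not decrease.

For Part~4, the probabilities specified for each draw are distinct powers of $1/2$.
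A draw can thus be made by tossing a fair coin until the first tail and comparing the number of tosses with the relevant exponents.
These exponents have length polynomial in $D$ and $\log(1/\varepsilon)$, and all moments of $D$ are bounded by absolute constants.
Once a turn is rejected, all later turns of the same agent can be skipped.
Hence the number of independence tests is at most $m$ plus the size of the pool.
Each test is a matroid intersection problem on the agent--good pairs, and finding $\mathcal{A}(\pi)$ is a weighted matroid intersection problem.
Both are solvable in polynomial time \citep[Ch.~41]{Schrijver03}.
\end{proof}

The finite pool is used only to turn the welfarist priorities into a schedule.
If we instead take all positive integers as the pool and order the turns $(i,k)$ by $i+k$ and then by $i$, the same proof gives the following.

\begin{corollary}
\label{cor:all}
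Under matroid-rank valuations, there is a randomized rule on all instances that satisfies Parts~1 and~2 of Theorem~\ref{thm:main}.
\end{corollary}

\section{Unrestricted Populations}
\label{sec:unrestricted}

The rule in Corollary~\ref{cor:all} ignores the weights.
We next show that agreement with $\Rtie$ is also possible on all instances, provided that goods may be wasted with a small probability.

\begin{theorem}
\label{thm:unrestricted}
Let $f$ be concave and $\varepsilon\in(0,1)$.
Under matroid-rank valuations, there is a randomized rule on all instances that is strongly group-strategyproof, is universally group-strategyproof and resource-, population-, and weight-monotone, $\varepsilon$-agrees with $\Rtie$, and runs in expected polynomial time.
\end{theorem}

\begin{proof}
With probability $1-\varepsilon$, apply $\Rtie$, computed as in Lemma~\ref{lem:welfarist}.
Otherwise, run the following \emph{test}.
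Draw positive integers $i$ and $k$ with probability $2^{-i-k}$.
Include each good in a set $X$ independently with probability $1/2$, and order $X$ by independent uniform labels.
If $i\in N$, scan $X$ in this order and give $i$ each good that raises her reported value, until she has $k$ goods or $X$ is exhausted.
Allocate nothing else.

In the test, a truthful agent $i$ receives utility $\min\{k,v_i(X)\}$, which no report can improve, and all other agents receive nothing.
So the test has the four universal properties, as does $\Rtie$ \citep{SuksompongTe23}.
The claims about agreement and running time are immediate.

Consider a manipulation in which all members have nonnegative expected gains.
Let $S_1$ be the set of members who lose in the test with positive probability, and let $S_0=S\setminus S_1$.
We claim that
\begin{equation}
\label{eq:truncation}
v_i=\min\{v'_i,r_i\}\quad\text{for all }i\in S_0,\qquad\text{where }r_i=v_i(G).
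\end{equation}
Indeed, if a nonempty set $I$ is independent for $v_i$, then the test with $X=I$ and $k=|I|$ shows that it is independent for $v'_i$.
If $I$ is independent for $v'_i$ and $1\le|I|\le r_i$, then the test with $X=G$, $k=|I|$, and the goods of $I$ placed first shows that it is independent for $v_i$.

Let $\mathbf{u}$ be the profile that equals $\mathbf{v}'$ on $S_0$ and $\mathbf{v}$ elsewhere.
Call a turn $(i,k)$ \emph{surplus} if $i\in S_0$ and $k>r_i$.
By \eqref{eq:truncation}, the matroids of $\mathbf{u}$ and $\mathbf{v}$ coincide on the non-surplus turns.
In the welfarist schedule, all surplus turns are rejected under $\mathbf{v}$.
Hence every non-surplus turn that is accepted under $\mathbf{u}$ is accepted under $\mathbf{v}$.
The true utility of an agent when $\mathbf{u}$ is reported is her number of accepted non-surplus turns.
Therefore, under $\Rtie$, no agent's true utility is higher at $\mathbf{u}$ than at $\mathbf{v}$.

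Suppose that $S_1\ne\emptyset$.
To offset her loss in the test, every agent in $S_1$ must be strictly better off under $\Rtie$ at $\mathbf{v}'$ than at $\mathbf{v}$, and hence than at $\mathbf{u}$.
But then $(\mathbf{u},S_1,\mathbf{v}')$ contradicts the group-strategyproofness of $\Rtie$.
So $S_1=\emptyset$ and $\mathbf{v}'=\mathbf{u}$, and no member gains in either branch of the rule.
\end{proof}

\section{Impossibility Results}
\label{sec:impossible}

In this section, a randomized rule is an arbitrary map from instances to lotteries over allocations.
We write $\val{a}$ for the valuation that equals $1$ on bundles containing $a$ and $0$ on all others, and $\val{a|b}$ for the valuation that equals $1$ on bundles containing at least one of $a$ and $b$ and $0$ on all others.
Sums of such valuations on disjoint sets of goods are matroid-rank.

We begin by showing that randomized tie-breaking is not enough.

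\begin{proposition}
\label{prop:exact}
For any concave $f$, no randomized rule that always returns an $\Rf$ allocation is strongly group-strategyproof.
If $\Delta(1)>\Delta(2)$, this holds even for equal weights.
\end{proposition}

\begin{proof}
Let $v_1=\val{a|b}$, $v_2=\val{p_2}+\val{a}$, and $v_3=\val{p_3}+\val{b}$.
Let $w_2=w_3=1$, and choose $w_1$ with $w_1\Delta(1)>\Delta(2)$.
Every $\Rf$ allocation has utility vector $(1,2,1)$ or $(1,1,2)$.
Hence agent~$2$ or agent~$3$, say agent~$3$, has expected utility below $2$.
If agent~$1$ reports $\val{a}$, then every $\Rf$ allocation has true utility vector $(1,1,2)$.
The coalition $\{1,3\}$ thus violates strong group-strategyproofness.
\end{proof}

Next, Theorems~\ref{thm:main} and~\ref{thm:unrestricted} already cover every function for which their conclusions can hold.

\begin{proposition}
\label{prop:concave}
If $f$ is not concave and $\varepsilon>0$ is small enough, then every rule that $\varepsilon$-agrees with $\Rtie$ can be manipulated by a single agent, even under binary additive valuations and equal weights.
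\end{proposition}

\begin{proof}
Choose $k\ge0$ with $\Delta(k+1)<\Delta(k+2)$, and let $\varepsilon<1/(2k+2)$.
Two agents of equal weight each value $k$ private goods and one common good, and one further good is valued by neither.
One of the agents has expected utility at most $k+1/2$.
Suppose she claims to value the further good as well.
Since $f(k+2)+f(k)>2f(k+1)$, the rule $\Rtie$ then gives her all $k+2$ goods that she reports.
Her true expected utility is at least $(1-\varepsilon)(k+1)>k+1/2$.
\end{proof}

Finally, we prove that Theorems~\ref{thm:main} and~\ref{thm:unrestricted} have no common strengthening.
The last step is the classical argument that the lexicographic order has no real-valued representation \citep{Debreu54}.

\begin{theorem}
\label{thm:impossible}
Let $f$ be concave and $\varepsilon<1/2$.
Under matroid-rank valuations, no randomized rule on all instances is Pareto-optimal, strongly group-strategyproof, population-monotone, and in $\varepsilon$-agreement with $\Rtie$.
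This holds even for at most five agents and eight goods.
\end{theorem}

\begin{proof}
Suppose that such a rule exists.
The goods are $a,a',b,b',p_2,p_3,p_4,p_5$.
The weights are $w_1=3$, $w_2=w_3=s$, and $w_4=w_5=t$, where $s,t\in[1,2]$.
Define the \emph{standard} valuations by $v_1=\val{a}+\val{b}$ and
\begin{align*}
v_2&=\val{p_2}+\val{a|a'},&v_3&=\val{p_3}+\val{a'},\\
v_4&=\val{p_4}+\val{b|b'},&v_5&=\val{p_5}+\val{b'}.
\end{align*}
Under these valuations, let $\alpha(s)$ be the expected utility of agent~$1$ when only agents $1,2,3$ are present, and let $\beta(t)$ be her expected utility when only agents $1,4,5$ are present.

We claim that $\alpha(s)<\beta(t)$ whenever $s\ge t$.
Let all five agents be present.
Their true valuations are standard, except that agent~$1$ has $\val{a|b'}+\val{b}$.
Let $U$ be her expected utility under truthful reporting.
Consider the manipulation in which agent~$1$ reports $\val{a}+\val{b}$ and agent~$4$ reports $\val{p_4}+\val{b'}$.
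Both reports are pointwise at most the true valuations.

In the welfarist schedule, the first turn of each agent $j\ge2$ is served by $p_j$ and affects no other agent.
The first two turns of agent~$1$ precede the second turns of agents $2,3,4,5$, which come in this order.
By Lemma~\ref{lem:welfarist}, the utility vector of $\Rtie$ is $(2,2,2,1,1)$ at the true profile and $(2,2,1,2,1)$ at the reported one.
By Pareto-optimality, agent~$4$ always receives $p_4$.
Her expected utility therefore rises from at most $1+\varepsilon$ to at least $2-\varepsilon$.
By strong group-strategyproofness, agent~$1$ must strictly lose, so her expected \emph{reported} utility at the reported profile is less than $U$.

At the reported profile, agents $1,2,3$ have standard valuations and share no valued good with agents~$4$ and~$5$.
By Pareto-optimality, their total utility is $5$ both with and without agents~$4$ and~$5$.
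By population-monotonicity, removing these two agents lowers no expected utility, so it changes none.
The expected reported utility of agent~$1$ thus equals $\alpha(s)$, and we obtain $\alpha(s)<U$.

Now remove agents~$2$ and~$3$ from the true profile.
By population-monotonicity, agent~$1$ then has an expected utility $U'\ge U$.
In this instance, exactly five goods are valued and the maximum total utility is $5$.
Every Pareto-optimal allocation therefore gives $a$ to agent~$1$, who alone values it.
On bundles containing $a$, the valuation $\val{a|b'}+\val{b}$ coincides with her standard valuation.
Hence, with her standard valuation, she could obtain $U'$ by misreporting, which implies $U'\le\beta(t)$.
This proves the claim.

If $t>s$, the second turns come in the order $4,5,2,3$.
The same argument, with $(2,3,a,a')$ and $(4,5,b,b')$ interchanged, gives $\beta(t)<\alpha(s)$.
Consequently, the open intervals $(\alpha(s),\beta(s))$ for $s\in[1,2]$ are nonempty and pairwise disjoint.
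This is impossible, since there are uncountably many of them and each contains a rational number.
\end{proof}

For $\varepsilon>0$, all four properties are needed in Theorem~\ref{thm:impossible}.
Without Pareto-optimality we have Theorem~\ref{thm:unrestricted}, without strong group-strategyproofness we have $\Rtie$ itself, and without agreement we have Corollary~\ref{cor:all}.
Without population-monotonicity, we can apply Theorem~\ref{thm:main} with pool $N$ and $\overline{m}=m$.

\section{Conclusion}

We have shown that Pareto-optimality and strong group-strategyproofness, which are incompatible for deterministic rules under matroid-rank valuations, can be achieved together by changing any concave weighted additive welfarist rule with an arbitrarily small probability.
Within a finite pool of agents, each realization keeps the guarantees established by \citet{SuksompongTe23}.
Some change to the rule is necessary, and so is some concession on population-monotonicity or Pareto-optimality.

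Several questions remain.
When the increments of $f$ do not tend to zero, Theorem~\ref{thm:main} gives resource-monotonicity only up to a prescribed number of goods, and we do not know whether this bound can be removed without wasting goods.
Our proof of Theorem~\ref{thm:impossible} uses real weights and lexicographic tie-breaking, so it leaves open the cases of rational weights and other tie-breaking rules.
Lastly, the losses that deter coalitions in our construction can be extremely small, and the rare perturbed allocations need not be fair.
It would be interesting to know whether a strongly group-strategyproof and Pareto-optimal rule can always stay within one good of $\Rtie$.

\begin{thebibliography}{99}

\bibitem[Abreu and Matsushima(1992)]{AbreuMa92}
Dilip Abreu and Hitoshi Matsushima.
Virtual implementation in iteratively undominated strategies: Complete information.
\emph{Econometrica}, 60(5):993--1008, 1992.

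\bibitem[Babaioff et~al.(2021)]{BabaioffEzFe21}
Moshe Babaioff, Tomer Ezra, and Uriel Feige.
Fair and truthful mechanisms for dichotomous valuations.
In \emph{Proceedings of AAAI}, 2021.

\bibitem[Bade(2016)]{Bade16}
Sophie Bade.
Fairness and group-strategyproofness clash in assignment problems.
\emph{Journal of Economic Theory}, 165:257--262, 2016.

\bibitem[Barman and Verma(2022)]{BarmanVe22}
Siddharth Barman and Paritosh Verma.
Truthful and fair mechanisms for matroid-rank valuations.
In \emph{Proceedings of AAAI}, 2022.

\bibitem[Benabbou et~al.(2021)]{BenabbouChIg21}
Nawal Benabbou, Mithun Chakraborty, Ayumi Igarashi, and Yair Zick.
Finding fair and efficient allocations for matroid rank valuations.
\emph{ACM Transactions on Economics and Computation}, 9(4), 2021.

\bibitem[Blume et~al.(1991)]{BlumeBrDe91}
Lawrence Blume, Adam Brandenburger, and Eddie Dekel.
Lexicographic probabilities and choice under uncertainty.
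\emph{Econometrica}, 59(1):61--79, 1991.

\bibitem[Bogomolnaia and Moulin(2004)]{BogomolnaiaMo04}
Anna Bogomolnaia and Herv\'e Moulin.
Random matching under dichotomous preferences.
\emph{Econometrica}, 72(1):257--279, 2004.

\bibitem[Brandl et~al.(2026)]{BrandlSuTe26}
Florian Brandl, Warut Suksompong, and Nicholas Teh.
Fair division with binary valuations: Characterizations.
arXiv:2607.10064, 2026.

\bibitem[Debreu(1954)]{Debreu54}
Gerard Debreu.
Representation of a preference ordering by a numerical function.
In \emph{Decision Processes}, pages 159--165. Wiley, 1954.

\bibitem[Edmonds(1970)]{Edmonds70}
Jack Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem[Halpern et~al.(2020)]{HalpernPrPs20}
Daniel Halpern, Ariel~D. Procaccia, Alexandros Psomas, and Nisarg Shah.
Fair division with binary valuations: One rule to rule them all.
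In \emph{Proceedings of WINE}, 2020.

\bibitem[Kurokawa et~al.(2018)]{KurokawaPrSh18}
David Kurokawa, Ariel~D. Procaccia, and Nisarg Shah.
Leximin allocations in the real world.
\emph{ACM Transactions on Economics and Computation}, 6(3--4), 2018.

\bibitem[Montanari et~al.(2022)]{MontanariScSu22}
Luisa Montanari, Ulrike Schmidt-Kraepelin, Warut Suksompong, and Nicholas Teh.
Weighted envy-freeness for submodular valuations.
Preprint, 2022.

\bibitem[Nissim et~al.(2012)]{NissimSmTe12}
Kobbi Nissim, Rann Smorodinsky, and Moshe Tennenholtz.
Approximately optimal mechanism design via differential privacy.
In \emph{Proceedings of ITCS}, 2012.

\bibitem[Ortega(2020)]{Ortega20}
Josu\'e Ortega.
Multi-unit assignment under dichotomous preferences.
\emph{Mathematical Social Sciences}, 103:15--24, 2020.

\bibitem[Schrijver(2003)]{Schrijver03}
Alexander Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
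Springer, 2003.

\bibitem[Suksompong and Teh(2022)]{SuksompongTe22}
Warut Suksompong and Nicholas Teh.
On maximum weighted Nash welfare for binary valuations.
\emph{Mathematical Social Sciences}, 117:101--108, 2022.

\bibitem[Suksompong and Teh(2023)]{SuksompongTe23}
Warut Suksompong and Nicholas Teh.
Weighted fair division with matroid-rank valuations: Monotonicity and strategyproofness.
\emph{Mathematical Social Sciences}, 126:48--59, 2023. arXiv:2303.14454.

\bibitem[Viswanathan and Zick(2023)]{ViswanathanZi23}
Vignesh Viswanathan and Yair Zick.
A general framework for fair allocation under matroid rank valuations.
In \emph{Proceedings of EC}, 2023. arXiv:2208.07311.

\end{thebibliography}

\end{document}
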